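\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\s}{\sigma}
\newcommand{\SA}{\mathbf{SA}}
\newcommand{\sh}{\mathrm{sh}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Simulation without factors]{Simulation without factors:\\ the projective subactions of subshifts of finite type\\ form a strict hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which subshifts can be read, with no recoding, along a line of a multidimensional subshift of finite type (SFT). When a factor map is allowed, dimension two already yields everything that higher dimensions do. Our main result is that without factors no dimension has this property: for every $d\geq2$, some countable subshift is the set of rows of an SFT of dimension $d+1$ but is not a projective subaction of any SFT of dimension $d$. Such a separation was known only for $d=2$. We also prove a simulation theorem without factors: two additional dimensions suffice for every non-proximal subshift defined by a recursively enumerable set of forbidden patterns with a bounded number of cells. All Sturmian subshifts of computable slope, and all sofic subshifts that are not sparse, are sets of rows of three-dimensional SFTs.
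\end{abstract}

\maketitle

\section*{Introduction}

A subshift of finite type (SFT) of dimension $d$ is the set of colourings of $\Z^d$ that avoid finitely many given patterns. A natural way to measure the strength of such local rules is to ask what they can impose on a single line. The sequences read along a line form a one-dimensional subshift, called a projective subaction of the SFT (also a projective subdynamics, or a trace).

If the sequences may afterwards be recoded by a factor map, the answer is known. Hochman~\cite{Hoc09} proved that one obtains exactly the effective subshifts, those whose forbidden patterns can be enumerated by a Turing machine, and that dimension $3$ suffices. Aubrun and Sablik~\cite{AS13}, and independently Durand, Romashchenko and Shen~\cite{DRS12}, lowered the dimension to $2$. Thus, up to factors, no new subshift appears beyond dimension $2$.

In these theorems the factor erases a large amount of machinery, so they do not say what the lines of an SFT actually are. Write $\Tr_d$ for the class of one-dimensional projective subactions of $d$-dimensional SFTs. Pavlov and Schraudner~\cite{PS15} determined which sofic subshifts are sets of rows of two-dimensional SFTs, and found subshifts that occur in no dimension. Guillon~\cite{Gui11} showed that $\Tr_2$ contains every effective subshift with a sofic subsystem of positive entropy, and Salo~\cite{Sal20} extended the obstructions in dimension $2$. Recently Salo and T\"orm\"a~\cite{ST25} separated dimensions $2$ and $3$: the binary sequences with at most two symbols $1$ form the set of rows of a three-dimensional SFT, but of no two-dimensional one. To our knowledge, no separation was known above dimension $3$. The main result of this article, Theorem~\ref{thm.main}, is that every additional dimension produces new subshifts:
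$$\Tr_2\subsetneq\Tr_3\subsetneq\Tr_4\subsetneq\Tr_5\subsetneq\cdots$$
So the collapse of dimensions in~\cite{Hoc09,AS13,DRS12} has no analogue, in any codimension, once the factor is removed.

Here is the idea of the proof. To check that a row belongs to a subshift $X$, an SFT may use neighbouring rows as witnesses. Since nothing is erased, these witnesses must also belong to $X$, and they need witnesses in turn. We construct $X$ so that this regress has a prescribed growth rate. Its important elements carry an index $v\in\Z^m$. A row of index $v$ contains infinitely many triples of marks $1,2,3$, with the middle mark in varying positions. For each $i\leq m$, some of these middle marks could be deleted unnoticed by the local rules, unless a row of index $v+e_i$ lies nearby. This uses up $m$ dimensions. Preventing a triple from sliding uses up one more, and the direction of the rows makes $m+2$. On the other hand, $X$ is defined as the set of rows of an explicit SFT of dimension $m+2$.

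The regress is harmless when a configuration can be checked using only its own translates. This gives our second result, Theorem~\ref{thm.two}: two additional dimensions suffice for non-proximal effective subshifts described by patterns with a bounded number of cells, however far apart these cells are. One additional dimension does not suffice. The proof uses a hierarchical grid in the tradition of Robinson~\cite{Rob71}. Writing auxiliary data with rows of the target subshift goes back to~\cite{PS15,Gui11}, and neighbouring rows with a large relative displacement also play a central role in~\cite{ST25}. We do not obtain an intrinsic description of the whole class $\bigcup_d\Tr_d$.

Section~\ref{sec.def} fixes the notation and recalls the two theorems on which our constructions rest. Section~\ref{sec.construction} builds the separating subshifts layer by layer, and Section~\ref{sec.main} proves the main theorem. Section~\ref{sec.two} contains the simulation theorem and its applications. The outcome of each step is recorded as a fact and proved.

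\section{Subshifts and their projective subactions}\label{sec.def}

\subsection{Patterns and subshifts}

Let $\A$ be a finite alphabet. The group $\Z^d$ acts on $\A^{\Z^d}$ by $\s^u(x)_n=x_{n+u}$, and a \emph{subshift} is a closed invariant subset. Distances in $\Z^d$ refer to the supremum norm. A \emph{pattern} is a map from a nonempty finite subset of $\Z^d$, whose elements are its \emph{cells}, to $\A$. It \emph{appears} in $x$ if it is a restriction of a translate of $x$.

A subshift is \emph{of finite type}, respectively \emph{effective}, if it is defined by a finite, respectively recursively enumerable, set of forbidden patterns. It is \emph{sofic} if it is the image of an SFT under a letter-to-letter map. Both SFTs and sofic subshifts are stable under products and under the addition of finitely many forbidden patterns. A subshift conjugate to an SFT is an SFT. By compactness, the set of all patterns that do not appear in a given effective subshift is recursively enumerable.

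\subsection{Projective subactions}

For a subshift $Y\subseteq\A^{\Z^d}$ and a nonzero vector $u\in\Z^d$, the \emph{projective subaction} of $Y$ along $u$ is
$$\SA_{\Z u}(Y)=\{(y_{nu})_{n\in\Z} : y\in Y\}.$$

\begin{definition}
The class $\Tr_d$ consists of the subshifts $\SA_{\Z u}(Y)$, where $Y$ is an SFT of dimension $d$ and $u\in\Z^d\setminus\{0\}$.
\end{definition}

In the notation of~\cite{AS13}, $\Tr_d=\mathcal{C}l_{\SA}(\mathcal{SFT}\cap\mathcal{S}_d)\cap\mathcal{S}_1$. All its elements are effective. Repeating a configuration along a new direction shows that $\Tr_d\subseteq\Tr_{d+1}$.

The \emph{rows} of a configuration on $\Z^k\times\Z^e$ are its restrictions to the sets $\Z^k\times\{p\}$, seen as elements of $\A^{\Z^k}$. The set of rows of a subshift is its projective subaction on $\Z^k\times\{0\}$.

\subsection{Two sources of sofic subshifts}

\begin{theorem}[\cite{AS13,DRS12}]\label{thm.AS}
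Let $\Sigma\subseteq\A^{\Z}$ be an effective subshift. The configurations $(i,j)\mapsto x_i$, for $x\in\Sigma$, form a two-dimensional sofic subshift.
\end{theorem}

\begin{theorem}[\cite{Moz89}]\label{thm.Mozes}
Let $\theta$ be a substitution that maps each letter to a $2\times2$ square of letters. The configurations all of whose patterns appear in squares $\theta^h(a)$, with $h\in\N$ and $a$ a letter, form a sofic subshift.
\end{theorem}

We only apply these theorems in planes transverse to the rows. The SFTs they provide therefore contribute constant sequences to the rows, and we need no information about them.

\section{A subshift whose elements need witnesses}\label{sec.construction}

Fix $m\geq1$, and let $e_1,\dots,e_m$ be the canonical basis of $\Z^m$. We construct an SFT $U_m$ on $\Z\times\Z^m\times\Z$. Coordinates are written $(n,v,t)$, rows run in the direction of $n$, and we think of $t$ as time.

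\subsection{Sites and the program}

A \emph{kind} is a tuple $(v,i,\ell,o)$ with $v\in\Z^m$, $1\leq i\leq m$ and integers $0<o<\ell$. Choose a computable sequence of kinds $(v_j,i_j,\ell_j,o_j)_{j\geq1}$ in which every kind occurs infinitely often. Put $v_0=0$, $b_0=\ell_0=0$ and
$$b_j=2(b_{j-1}+\ell_{j-1})+\|v_j-v_{j-1}\|_1+4 .$$
For $j\geq1$, the interval $[b_j,b_j+\ell_j]$ is the $j$-th \emph{site}, and $N_j(D)=[b_j-D,b_j+\ell_j+D]$ is its neighbourhood of radius $D$. The distance between consecutive sites tends to infinity.

Let $J(v,i)$ be the infinite set of those $j$ with $(v_j,i_j)=(v,i)$. The sequence $\kappa^{v,i}\in\{\bot,1,2,3\}^{\N}$ has the letters $1$, $2$, $3$ at the positions $b_j$, $b_j+o_j$, $b_j+\ell_j$ respectively, for each $j\in J(v,i)$, and the blank $\bot$ elsewhere.

All these sequences can be dictated by one program which drives a cursor in $\Z^m$. An \emph{instruction} is a pair made of a \emph{step} in $\{0,\pm e_1,\dots,\pm e_m\}$ and a \emph{message} in $\{\bot\}\cup(\{1,\dots,m\}\times\{1,2,3\})$. We define a computable sequence of instructions $\pi=(\pi_t)_{t\in\N}$. Let $\gamma_t$ be the sum of the steps of $\pi_0,\dots,\pi_{t-1}$. The gaps between sites are long enough to choose the steps so that $\gamma_t=v_j$ whenever $t$ lies in the $j$-th site. The messages at the times $b_j$, $b_j+o_j$, $b_j+\ell_j$ are $(i_j,1)$, $(i_j,2)$, $(i_j,3)$, and all other messages are $\bot$. Thus, for $c\in\{1,2,3\}$,
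\begin{equation}\label{eq.program}
\kappa^{v,i}_t=c\quad\Longleftrightarrow\quad \gamma_t=v\text{ and the message of $\pi_t$ is }(i,c).
\end{equation}

Add a letter $\flat$ to the set of instructions. Let $\Sigma$ be the one-dimensional subshift that forbids an instruction followed by $\flat$, as well as every word $\flat w$ where $w$ is a word of instructions that is not a prefix of $\pi$. It is effective. An element of $\Sigma$ that contains both $\flat$ and an instruction is a translate of $\cdots\flat\flat\pi$.

\subsection{Lines and their shadows}

A \emph{line} is a sequence $z\in(\{\#\}\cup\Z/4\Z)^{\Z}$ with the following two properties.
\begin{itemize}
\item There is $\varphi\in\Z\cup\{\pm\infty\}$, the \emph{front}, such that $z_n=\#$ if and only if $n<\varphi$. These positions are \emph{erased}, and the others carry a \emph{colour}.
\item For $n\geq\varphi$, one has $z_{n+1}-z_n\in\{0,1\}$ in $\Z/4\Z$.
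\end{itemize}
Both are conditions on adjacent letters. The line has a \emph{wall of type $c$} at $n$ if $(z_n,z_{n+1})=(c-1,c)$. From left to right, the types of the walls follow the cyclic order $0,1,2,3$.

The \emph{shadow} $\sh(z)\in\{\bot,1,2,3\}^{\Z}$ has the letter $c$ at $n$ if $z$ has a wall of type $c\in\{1,2,3\}$ there, and $\bot$ otherwise. No shadow contains a word $1\bot\cdots\bot3$. This constraint is local in the line, but it is not local in the shadow.

\subsection{The four layers}

The SFT $U_m$ has the following layers.
\begin{itemize}
\item Layer 1 does not depend on $n$. In the plane spanned by $t$ and the first coordinate of $v$, it is an SFT given by Theorem~\ref{thm.AS} for $\Sigma$, and it is constant in the other directions. It attaches a letter to each time $t$, and these letters form an element of $\Sigma$. The time $t$ is \emph{active} if its letter is an instruction.
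\item Layer 2 consists of bits $\chi_1(v,t),\dots,\chi_m(v,t)$, independent of $n$. The bit $\chi_i$ depends only on $t$ and on the $i$-th coordinate of $v$, and it is nondecreasing in that coordinate. If $t$ is active with step $\mu$, then $\chi_i(v+\mu,t+1)=\chi_i(v,t)$. The \emph{cursor} is at $v$ at time $t$ if $\chi_i(v,t)=1$ and $\chi_i(v-e_i,t)=0$ for all $i$. Either there is no cursor at any active time, or there is exactly one at each active time and it follows the steps.
\item Layer 3 contains a line $z^{v,i,t}$ for each $v\in\Z^m$, $1\leq i\leq m$ and $t\in\Z$. This line is written in the row $(v+e_i,t)$.
\item Layer 4 contains the shadows $\sh(z^{v,i,t})$. This shadow is written in the row $(v,t)$, and we call it the $i$-th shadow of that row.
\end{itemize}
Each row thus contains $m$ lines and $m$ shadows, but a line and its own shadow are in different rows. We add four finite type conditions.
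\begin{itemize}
\item \textbf{Front}: all lines at time $t$ have the same front $\varphi_t$. If $t$ is not active then $\varphi_t=+\infty$, and if $t$ is active then $\varphi_{t+1}=\varphi_t+1$.
\item \textbf{Move}: if $t$ is active and $n\geq\varphi_{t+1}$, then $z^{v,i,t+1}_n=0$ if $z^{v,i,t}$ has a wall of type $0$ at $n$, and $z^{v,i,t+1}_n=z^{v,i,t}_n$ otherwise.
\item \textbf{Init}: if $t$ is active and $t-1$ is not, then no line at time $t$ contains $00$.
\item \textbf{Read}: if $t$ is active and $\varphi_t$ is finite, then the letter of $\sh(z^{v,i,t})$ at $\varphi_t$ is $c$ when the cursor is at $v$ and the message is $(i,c)$. It is $\bot$ when this happens for no $c$.
\end{itemize}

\begin{definition}
The subshift $X_m$ is the set of rows of $U_m$.
\end{definition}

\begin{fact}\label{fact.walls}
Let $t$ be active and $n\geq\varphi_{t+1}$. For $c\in\{1,2,3\}$, the line $z^{v,i,t+1}$ has a wall of type $c$ at $n$ if and only if $z^{v,i,t}$ has one at $n$. It has a wall of type $0$ at $n$ if and only if $z^{v,i,t}$ has one at $n+1$.
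\end{fact}

\begin{proof}
Follow the pair of colours at $n$ and $n+1$. By \textbf{Move}, at most one of them changes. If the first changes, the pair goes from $(3,0)$ to $(0,0)$. The second changes exactly when there is a wall of type $0$ at $n+1$. The pair then goes from $(3,3)$ to $(3,0)$, because a line cannot contain $(2,0)$. If neither changes, the pair is not $(3,0)$. The statement holds in all three cases.
\end{proof}

\subsection{Description of the rows}

We first exhibit a configuration of $U_m$. The active times are the $t\geq0$, the instructions are $\pi_t$, the cursor is at $\gamma_t$, and $\varphi_t=t$. On $[t,+\infty)$, the line $z^{v,i,t}$ has
$$\text{colour $0$ on }[b_j-t,b_j],\qquad\text{colour $1$ on }(b_j,b_j+o_j],\qquad\text{colour $2$ on }(b_j+o_j,b_j+\ell_j]$$
for each $j\in J(v,i)$, and colour $3$ elsewhere. A position $n\geq\max(t,b_j-t)$ satisfies $n\geq b_j/2\geq b_{j-1}+\ell_{j-1}+2$, so the block of colour $0$ never touches an earlier site. Hence these sequences are lines. They satisfy \textbf{Front}, \textbf{Move} and \textbf{Init}, and \textbf{Read} holds by~\eqref{eq.program}. We call this the \emph{standard} content of layers 3 and 4.

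\begin{fact}\label{fact.rigid}
In a configuration of $U_m$, either every line has at most four walls, or layers 3 and 4 are a translate of the standard content.
\end{fact}

\begin{proof}
Suppose that some line, necessarily at an active time, has at least five walls. We use Fact~\ref{fact.walls} three times.

The line has a wall of type $0$ to the left of a wall of type $1$. Going backwards through active times, the first moves to the right, the second stays, and neither is erased. They cannot occupy the same position, so there is a first active time.

The line also has a wall of type $3$ to the left of a wall of type $0$. If the front were $-\infty$, these two walls would eventually occupy the same position. So the front is finite at all active times.

Finally, a wall of type $1$ stays in place until the front reaches it. By \textbf{Read}, there is a cursor.

Translate the configuration so that the first active time is $0$, $\varphi_0=0$, and the cursor starts at $0$. The instructions are then given by $\pi$. By \textbf{Read}, Fact~\ref{fact.walls} and~\eqref{eq.program}, the shadow of $z^{v,i,0}$ equals $\kappa^{v,i}$ on $\N$. By \textbf{Init} and the cyclic order of the walls, the walls of type $0$ of this line are exactly at the positions $b_j-1$, for $j\in J(v,i)$. So the lines at time $0$ are standard, and \textbf{Move} determines the later ones.
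\end{proof}

It follows that $X_m$ is countable, and that each $x\in X_m$ is of one of two sorts.
\begin{itemize}
\item The row $x$ is eventually constant to the right. Its \emph{background} is its eventual letter, and it has no index.
\item For some $v\in\Z^m$, $t\geq0$ and $\tau\in\Z$, layers 3 and 4 of $x$ are those of the standard row $(v,t)$ moved to the right by $\tau$. We say that $x$ has \emph{index} $v$ and \emph{offset} $\tau$. Its \emph{background} is the letter made of its constant symbols in layers 1 and 2, the colour $3$ in all lines, and $\bot$ in all shadows.
\end{itemize}
In the second case, the $i$-th shadow of $x$ has the letter $\kappa^{v,i}_{n-\tau}$ at every position $n$ that is not erased. The sets $J(v,1)$ are infinite and disjoint, and $b_{j+1}-b_j$ tends to infinity. Hence \emph{the index and the offset are determined by any right tail of $x$}.

\begin{fact}\label{fact.rows}
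For each $x\in X_m$ there is an integer $C$ such that, for every $D\geq C$ and all sufficiently large $j$, the following holds on $N_j(D)$.
\begin{enumerate}
\item If $x$ has no index, or has an index other than $v_j$ and $v_j+e_{i_j}$, then $x$ equals its background.
\item If $x$ has index $v_j$ and offset $\tau$, then $x$ differs from its background only by the letters $1,2,3$ of its $i_j$-th shadow, at $b_j+\tau$, $b_j+o_j+\tau$ and $b_j+\ell_j+\tau$.
\item In all cases, $x$ has no erased position, and it equals its background outside $N_j(C)$.
\end{enumerate}
\end{fact}

\begin{proof}
This is clear if $x$ has no index. Otherwise let $v,t,\tau$ be as above and take $C=t+|\tau|$. Outside the erased positions, the $i$-th shadow of $x$ differs from $\bot$ only in the sets $N_j(C)$ with $j\in J(v,i)$. The $i$-th line of $x$ differs from the colour $3$ only in the sets $N_j(C)$ with $j\in J(v-e_i,i)$. For large $j$, the interval $N_j(D)$ meets neither the erased positions nor any $N_{j'}(C)$ with $j'\neq j$.
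\end{proof}

\section{Proof of the main theorem}\label{sec.main}

\begin{theorem}\label{thm.main}
For every $m\geq1$, the countable subshift $X_m$ belongs to $\Tr_d$ if and only if $d\geq m+2$. Consequently $\Tr_d\subsetneq\Tr_{d+1}$ for every $d\geq2$.
\end{theorem}

The inclusion $\Tr_1\subseteq\Tr_2$ is strict too, since the elements of $\Tr_1$ are sofic and those of $\Tr_2$ need not be~\cite{AS13,Gui11}.

By construction $X_m\in\Tr_{m+2}$. In the rest of the proof we assume that $X_m=\SA_{\Z u}(Y)$ for an arbitrary SFT $Y$ of dimension $d$, and we show that $d\geq m+2$.

\subsection{The rows of an arbitrary realization}

After a change of basis, $u=(q,0,\dots,0)$ with $q\geq1$. Put $P=\{0,\dots,q-1\}\times\Z^{d-1}$. In this section the \emph{row} $p\in P$ of a configuration $y$ is $y^p=(y_{p+nu})_{n\in\Z}$. If $y\in Y$, all its rows belong to $X_m$. The ball $B(p,R)$ of $P$ has at most $q(2R+1)^{d-1}$ elements.

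Fix $r\geq q$ such that $Y$ is defined by forbidden patterns with at most $r$ cells and diameter at most $r$. If two cells $p+nu$ and $p'+n'u$ are at distance at most $r$, then $\|p-p'\|\leq r$ and $|n-n'|\leq r$. Put $\ell=r+2$.

\begin{fact}\label{fact.radius}
There is an integer $R$ with the following property. Let $p\in P$, and fill the rows of $B(p,R)$ so that they contain no forbidden pattern of $Y$. Then no shadow of the row $p$ contains $1\bot^{\ell-1}3$.
\end{fact}

\begin{proof}
Otherwise take a counterexample for each $R$, translate the occurrence of the word to the origin, and pass to a limit. This gives an element of $Y$ with a row that is not in $X_m$.
\end{proof}

It matters that $R$ does not depend on the index of the row.

\subsection{Witnesses lie at bounded distance}

\begin{fact}\label{fact.witness}
Let $y\in Y$, let $y^p$ have index $v$, and let $1\leq i\leq m$. Then some row of $y$ in $B(p,R)$ has index $v+e_i$.
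\end{fact}

\begin{proof}
Suppose that there is no such row. Fix $o\in\{1,\dots,\ell-1\}$, and let $j$ tend to infinity among the sites of kind $(v,i,\ell,o)$. By Fact~\ref{fact.rows}, the restrictions of $\s^{b_ju}(y)$ to the rows of $B(p,R)$ converge to a filling $f_o$ of these rows, described as follows. A row which in $y$ has index $v$ and offset $\tau$ is filled with its background, except for the letters $1,2,3$ of the $i$-th shadow at $\tau$, $\tau+o$, $\tau+\ell$. Every other row is filled with its background. Being a limit of restrictions of elements of $Y$, the filling $f_o$ contains no forbidden pattern.

Replace these letters $2$ by $\bot$. The resulting filling $f$ does not depend on $o$, and at any given cell $f$ differs from $f_o$ for at most one value of $o$. There are $r+1$ values of $o$. Hence every pattern of $f$ with at most $r$ cells appears in some $f_o$, and $f$ contains no forbidden pattern. But the $i$-th shadow of its row $p$ contains $1\bot^{\ell-1}3$, which contradicts Fact~\ref{fact.radius}.
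\end{proof}

\subsection{Rows come in infinite clusters}

Two elements of $P$ are \emph{neighbours} if they are at distance at most $r$. Given $y\in Y$ and $v\in\Z^m$, let $Q_v$ be the set of $p\in P$ such that $y^p$ has index $v$ or $v+e_1$.

\begin{fact}\label{fact.cluster}
If $y^p$ has index $v$, then the connected component of $p$ in $Q_v$ is infinite.
\end{fact}

\begin{proof}
Suppose that this component $K$ is finite. We slide one triple of marks by one position without leaving $Y$.

Let $K^+$ be the finite set formed by $K$ and all the neighbours in $P$ of its elements. Then $K^+\setminus K$ is disjoint from $Q_v$. Let $C$ be a constant of Fact~\ref{fact.rows} common to the rows of $K^+$, and at least $|\tau|$, where $\tau$ is the offset of $y^p$. Put $D=C+r+1$ and take a large $j\in J(v,1)$. On $N_j(D)$, the rows of $K^+\setminus K$ are constant, and the rows of $K$ equal their backgrounds outside $N_j(C)$. Define $\tilde y$ by
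$$\tilde y^{p'}_n=y^{p'}_{n-1}\qquad\text{for }p'\in K\text{ and }b_j-C\leq n\leq b_j+\ell_j+C+1,$$
and $\tilde y=y$ at all other cells.

Consider a pattern of $\tilde y$ of diameter at most $r$. If it contains none of the redefined cells, it appears in $y$. Otherwise it lies in the rows of $K^+$, between the positions $b_j-C-r$ and $b_j+\ell_j+C+r+1$. On this whole region $\tilde y$ coincides with $\s^{-u}(y)$, so the pattern again appears in $y$. Thus $\tilde y\in Y$, and $\tilde y^p\in X_m$.

The rows $\tilde y^p$ and $y^p$ share a right tail, so $\tilde y^p$ has index $v$ and offset $\tau$. Its position $b_j+\tau$ is not erased, so its first shadow must have the letter $1$ there. By construction it has the letter $\bot$, a contradiction.
\end{proof}

\subsection{The final count}

Choose $y\in Y$ with a row $p_0$ of index $0$, and let $N\geq1$. For every $v\in\{0,\dots,N\}^m$, at most $mN$ applications of Fact~\ref{fact.witness} give a row of index $v$ in $B(p_0,mNR)$. By Fact~\ref{fact.cluster}, at least $N+1$ elements of $Q_v$ lie within distance $rN$ of that row. A row has at most one index, so it belongs to at most two of the sets $Q_v$. Counting the elements of $B(p_0,N(mR+r))$, we obtain
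$$\tfrac12(N+1)^{m+1}\leq q\,\bigl(2N(mR+r)+1\bigr)^{d-1}.$$
Since $N$ is arbitrary, $d-1\geq m+1$. This proves Theorem~\ref{thm.main}.\qed

\subsection{Rows of higher dimension}

\begin{corollary}
For all $k\geq1$ and $e\geq1$, some $k$-dimensional subshift is the set of rows of an SFT on $\Z^k\times\Z^{e+1}$, but of no SFT on $\Z^k\times\Z^e$.
\end{corollary}

\begin{proof}
Extend $X_e$ and $U_e$ so that they are constant along $k-1$ new directions. This gives the realization on $\Z^k\times\Z^{e+1}$. An SFT on $\Z^k\times\Z^e$ with the same rows would be constant along these directions. It would then come from an SFT on $\Z\times\Z^e$ whose set of rows is $X_e$, contrary to Theorem~\ref{thm.main}.
\end{proof}

\section{Simulation with two additional dimensions}\label{sec.two}

The proof of Fact~\ref{fact.witness} relies on a constraint that cannot be tested on a bounded number of cells. We now show that, for non-proximal subshifts without such constraints, the hierarchy stops in codimension $2$.

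\begin{definition}
An \emph{$r$-point condition} is a nonempty finite set $F$ of patterns, each with at most $r$ cells. A configuration \emph{satisfies} $F$ if at least one pattern of $F$ does not appear in it. A subshift is \emph{effective of order $r$} if it is the set of configurations that satisfy a recursively enumerable family of $r$-point conditions.
\end{definition}

Conditions with a single pattern give the subshifts defined by a recursively enumerable set of forbidden patterns with at most $r$ cells. The diameters of the patterns are not bounded.

A subshift is \emph{non-proximal} if it contains two configurations that, for some $L$, differ somewhere in every cube of side $L$. This holds as soon as it contains two fixed points, or a minimal subshift that is not a single point.

\begin{theorem}\label{thm.two}
Let $X\subseteq\A^{\Z^k}$ be non-proximal and effective of order $r$, for some $r$. Then $X$ is the set of rows of an SFT on $\Z^k\times\Z^2$.
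\end{theorem}

We may assume that the family of conditions is nonempty. Choose a computable sequence $(F_n,s_n)_{n\geq1}$ which lists every pair made of a condition of the family and a \emph{source} $s\in\{0,\dots,r\}$. Repeating cells if necessary, we write each pattern as a list of $r$ cells $u_1,\dots,u_r\in\Z^k$ with letters $a_1,\dots,a_r$. A \emph{selection} is a sequence $\omega\in\prod_nF_n$.

To test a pattern on $x$, we bring the rows $\s^{u_1}(x),\dots,\s^{u_r}(x)$ side by side, shifting them gradually along a wire. The wires are arbitrarily long, so infinite wires appear in the limit, and the rows they carry must be tested too. For this reason every wire will feed shorter wires.

\subsection{A sofic grid of wires}

Let $\nu$ be the valuation on the $2$-adic integers $\Z_2$, with $\nu(0)=\infty$. Choose computable integers $-1=h_0<h_1<\cdots$ such that $M_n=2^{h_n-h_{n-1}-1}$ exceeds the norm of every cell of every pattern of $F_n$.

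Given a selection $\omega$, we attach a \emph{label} $\Lambda_\omega(\xi)$ to each nonzero $\xi\in\Z_2$. Let $n$ be such that $h_{n-1}<\nu(\xi)\leq h_n$, and write
$$\xi\equiv c\,2^{h_{n-1}+1}\pmod{2^{h_n+1}},\qquad0<c<2M_n.$$
Let $u_l$ and $a_l$ be the cells and letters of $\omega_n$. The label has three parts.
\begin{itemize}
\item The parity of $\nu(\xi)$.
\item \emph{Moves} $\mu_1(\xi),\dots,\mu_r(\xi)\in\{-1,0,1\}^k$. For $c\leq M_n$, a coordinate of $\mu_l(\xi)$ is the sign of the same coordinate of $u_l$ if the latter has absolute value at least $c$, and is $0$ otherwise. For $c>M_n$, the moves are opposite to those for $2M_n-c$.
\item If $\nu(\xi)=h_n$, the source $s_n$ and the \emph{test} $(a_1,\dots,a_r)$. Otherwise, the source $0$ and no test.
\end{itemize}
There are finitely many labels. The moves defined from $\omega_{n'}$ sum to zero over any $2^{h_{n'}+1}$ consecutive positions. In the following sum the moves with $n'<n$ therefore cancel, and those with $n'>n$ do not occur:
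\begin{equation}\label{eq.sum}
\sum_{j=1}^{2^{h_n}}\mu_l(\xi+j)=u_l\qquad\text{whenever }\nu(\xi)>h_n,
\end{equation}
where $u_l$ is the $l$-th cell of $\omega_n$.

We call the points of $\Z^2$ \emph{nodes}, and its vertical and horizontal lines \emph{wires}. A \emph{grid} gives a label to each wire and a sign in $\{-,0,+\}$ to each node. It has \emph{parameters} $(\xi,\eta,\omega,\omega')$ if the following holds, where the vertical wire $j$ is given the \emph{level} $\nu(\xi+j)$ and the horizontal wire $i$ the level $\nu(\eta+i)$:
\begin{itemize}
\item these wires have the labels $\Lambda_\omega(\xi+j)$ and $\Lambda_{\omega'}(\eta+i)$ respectively, whenever their level is finite;
\item the sign at $(j,i)$ is that of $\nu(\xi+j)-\nu(\eta+i)$, unless both levels are infinite.
\end{itemize}

\begin{fact}\label{fact.grid}
There is a sofic subshift of grids in which every grid has parameters, and in which all parameters with $\xi,\eta\notin\Z$ occur.
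\end{fact}

\begin{proof}
Consider the sequences of labels that agree with $j\mapsto\Lambda_\omega(\xi+j)$ wherever $\xi+j\neq0$, for some $\xi$ and $\omega$. They form an effective subshift, because $\Lambda$ is computable and the pairs $(\xi,\omega)$ range over a computable product of finite sets. By Theorem~\ref{thm.AS}, writing such a sequence on the vertical wires and another on the horizontal wires gives a sofic subshift.

For the signs, let $\theta$ replace the letter $(\varepsilon,a,b)\in\{-,0,+\}\times(\Z/2\Z)^2$ by the letters
$$(\varepsilon,a+1,b+1),\qquad(-,0,b+1),\qquad(+,a+1,0),\qquad(0,0,0)$$
at the positions $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ respectively. By induction on $h$, the letter at $(j,i)$ in any square $\theta^h(\varepsilon,a,b)$ gives the sign of $\nu(j)-\nu(i)$ unless $j=i=0$, the parity of $\nu(j)$ unless $j=0$, and the parity of $\nu(i)$ unless $i=0$. By compactness of $\Z_2$, each configuration of the sofic subshift of Theorem~\ref{thm.Mozes} has the same description with $(\xi+j,\eta+i)$ in place of $(j,i)$, for some $\xi,\eta\in\Z_2$. All pairs $(\xi,\eta)$ occur.

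Take the product of the two subshifts and require the parities to agree. This forces the values of $\xi$ in the two layers to agree. Indeed, if $\nu(\xi-\xi')=h<\infty$, then for some $j\in\Z$ we have $\nu(\xi+j)=h+1$ and $\nu(\xi'+j)=h$. The same holds for $\eta$.
\end{proof}

\subsection{Registers and tests}

A \emph{network} is an SFT on $\Z^k\times\Z^2$ over an alphabet $\mathcal B\times\A^S$, whose $\mathcal B$-component is constant along each row. Each node then has a \emph{state} in $\mathcal B$ and $S$ \emph{registers}, each holding an element of $\A^{\Z^k}$.

We define a network whose states form an SFT that projects onto the grids of Fact~\ref{fact.grid}. Each node has a register $g$, required to be the same at adjacent nodes, registers $H_1,\dots,H_r$ for its horizontal wire, and registers $V_1,\dots,V_r$ for its vertical wire. At the node $(j,i)$ we impose three finite type conditions.
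\begin{itemize}
\item \textbf{Reset}: suppose that the sign is $+$, and let $s$ be the source of the horizontal wire. Then all the $H_l$ equal $g$ if $s=0$, and they all equal $V_s$ if $s\geq1$.
\item \textbf{Shift}: if the sign is not $+$, then $H_l(j,i)=\s^{\mu_l}(H_l(j-1,i))$, where the $\mu_l$ are the moves of the vertical wire.
\item \textbf{Test}: if the sign is $0$ and the vertical wire has the test $(a_1,\dots,a_r)$, then there is no $u\in\Z^k$ with $(H_l)_u=a_l$ for all $l$.
\end{itemize}
We also impose the symmetric conditions, obtained by exchanging the two directions and the signs $+$ and $-$.

\begin{fact}\label{fact.network}
In this network every register holds an element of $X$, and $g$ takes every value in $X$.
\end{fact}

\begin{proof}
Cut each wire just before each of its resets, and call the pieces \emph{segments}. Along a segment, the values of a given register are translates of each other. A segment of finite level $h$ has $2^{h+1}$ nodes, and a segment of infinite level contains a half-line. In both cases it crosses wires of every level lower than its own.

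Consider a segment of level $h_n$ reset to $x$. After $2^{h_n}$ steps it makes its only crossing with a wire of the same level. By~\eqref{eq.sum}, its registers then hold $\s^{u_1}(x),\dots,\s^{u_r}(x)$. The moves and the test both come from the transverse wires, hence from the same selection. So \textbf{Test} says exactly that the selected pattern of $F_n$ does not appear in $x$. In particular $x$ satisfies $F_n$.

Taking the $n$ with $s_n=0$ shows that $g\in X$. Next, the $l$-th register of a segment of level $h$ is used to reset a segment of level $h_n$ whenever $h_n<h$ and $s_n=l$. It therefore satisfies $F_n$ for all such $n$. If $h=\infty$, it belongs to $X$.

If $h$ is finite, all registers of the segment are translates of the value to which it was reset. So this value satisfies every $F_n$ with $h_n<h$ and $s_n\geq1$. Moreover it is either $g$ or a register of a segment of higher level. We repeat the argument with that segment. Either we reach $g$ or a segment of infinite level, or we meet arbitrarily high finite levels. In every case the registers we started from belong to $X$.

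Conversely, let $x\in X$, and choose a selection $\omega$ none of whose patterns appears in $x$. Take a grid with parameters $(\xi,\eta,\omega,\omega)$ where $\xi,\eta\notin\Z$, so that all levels are finite. Put $g=x$ and fix $h$. Start every segment of level at least $h$ with $x$ in all its registers, and fill it by \textbf{Shift}. Then fill the other segments by \textbf{Reset} and \textbf{Shift}, in decreasing order of level. Each segment starts with $r$ copies of one translate of $x$, so all tests are passed. Only the resets of the wires of level at least $h$ may fail. A limit point as $h\to\infty$ is a configuration of the network with $g=x$.
\end{proof}

\subsection{Removing the states}

Take the product of three copies of this network, and call $g$, $a$ and $b$ their three constant registers. Add the finite type condition that $a$ and $b$ differ in every cube of side $L$, where $L$ is given by non-proximality. In the new network all registers are still in $X$, the register $g$ still takes every value in $X$, and $a\neq b$. Let $\{1,\dots,T\}$ be its set of states and $S$ its number of registers. Put $K=2(T+S+2)$.

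Replace each node by a $K\times K$ square of copies of it, tagged with their coordinates in $\{0,\dots,K-1\}^2$. The resulting configurations and their translates form an SFT $Z$. We define a letter-to-letter map $\Phi:Z\to\A^{\Z^k\times\Z^2}$ by giving the rows of the image. In the square of a node with state $c$,
\begin{itemize}
\item the rows at $(0,0),(1,0),\dots,(c,0)$ equal $b$;
\item the row at $(2l,2)$ equals the $l$-th register, for $1\leq l\leq S$;
\item all other rows equal $a$.
\end{itemize}
The set of rows of $\Phi(Z)$ is exactly $X$.

The map $\Phi$ is injective. Indeed, $a$ is the only row that occurs with density greater than $1/2$. Mark the points of $\Z^2$ whose row is not $a$. The maximal horizontal runs of at least two marked points are the runs of $b$ in the first item. Their left ends locate the squares, their lengths give the states, and the registers can then be read off. So $\Phi(Z)$ is conjugate to $Z$, and it is an SFT. This proves Theorem~\ref{thm.two}.\qed

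\subsection{Sturmian and sofic subshifts}

Sturmian subshifts are known to be defined by forbidden patterns with a bounded number of cells~\cite{EKM20}. We include a short argument for this.

\begin{corollary}
The Sturmian subshift $X_\alpha$ of irrational slope $\alpha$ belongs to $\Tr_3$ if $\alpha$ is computable, and to no $\Tr_d$ otherwise.
\end{corollary}

\begin{proof}
The subshift $X_\alpha$ is effective exactly when $\alpha$ is computable, which gives the second claim. It is infinite and minimal, hence non-proximal.

Each word $w$ of length $L$ in its language corresponds to an open arc $I_w$ of the circle. A point $\rho$ whose orbit avoids the endpoints has $w$ at position $n$ of its coding exactly when $\rho+n\alpha\in I_w$, and the codings of such points are dense in $X_\alpha$. Choose $L$ so that all these arcs are shorter than $1/3$.

Suppose that every pattern of a sequence $x$ with at most $2L$ cells appears in $X_\alpha$. Then the arcs $I_{x_{[n,n+L)}}-n\alpha$ meet pairwise. They all lie in an arc of length less than $1$, so by Helly's theorem for intervals, any finitely many of them share a nonempty open arc. Hence every word of $x$ appears in $X_\alpha$, and $x\in X_\alpha$. For computable $\alpha$, the subshift $X_\alpha$ is thus effective of order $2L$, and Theorem~\ref{thm.two} applies.
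\end{proof}

A one-dimensional subshift has a \emph{universal period} if, for some $p$ and $M$, each of its elements differs in at most $M$ positions from a sequence of period $p$. It is \emph{sparse} if one fixed constant sequence serves for all its elements. Pavlov and Schraudner~\cite{PS15} proved that an infinite sofic subshift is the set of rows of a two-dimensional SFT if and only if it has no universal period.

\begin{corollary}
Every one-dimensional sofic subshift that is not sparse is the set of rows of a three-dimensional SFT. In Theorem~\ref{thm.two}, the factor $\Z^2$ cannot be replaced by $\Z$.
\end{corollary}

\begin{proof}
By the result just quoted, we may assume that the sofic subshift $X$ has a universal period, with constants $p$ and $M$. Since $X$ is not sparse, it contains two distinct periodic sequences, so it is non-proximal.

Put $r=\max(2M+2,(M+1)p)$. For a word $w$, let $F_w$ be the set of its restrictions to at most $r$ cells. We claim that if $x\in X$ and $w$ does not appear in $x$, then $x$ satisfies $F_w$. This is clear if $|w|\leq r$, so assume $|w|>r$.

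Suppose first that $w_n\neq w_{n+p}$ for some $n$. At most $2M$ positions $n'$ satisfy $x_{n'}\neq x_{n'+p}$, so at most $2M$ placements of $w$ agree with $x$ on these two cells. For each of them, choose a cell at which it disagrees with $x$. Together with $n$ and $n+p$, these cells give a pattern of $F_w$ that does not appear in $x$.

Suppose now that $w$ has period $p$. If its prefix of length $(M+1)p$ appeared in $x$, then one of the $M+1$ blocks of length $p$ in that occurrence would avoid the exceptional positions of $x$. The word $w$ would then appear in the periodic part of $x$. So this prefix does not appear, and the claim holds.

It follows that $X$ is defined by the conditions $F_w$, where $w$ ranges over its forbidden words. Theorem~\ref{thm.two} gives the first statement. For the second, take the binary sequences with at most one symbol $1$, together with the constant sequence $2^{\Z}$. This subshift satisfies the hypotheses of Theorem~\ref{thm.two}, and it is infinite and sofic with a universal period.
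\end{proof}

\begin{remark}
Among sofic subshifts, only the sparse ones remain to be classified in dimension $3$. One of them is realized in~\cite{ST25}. We do not know whether the binary sequences with at most one symbol $1$ form an element of some $\Tr_d$.
\end{remark}

\end{document}
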